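\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Willerton's fish has a limit shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K16, 57K10, 05C35}

\begin{abstract}
We prove that Willerton's fish, the set of values of the first two finite type invariants on knots with $n$ crossings, converges after rescaling. We describe the limit by weighted chord diagrams and find its nose and tail in closed form; for positive knots we find the whole region. As a by-product, for each $k$ we confirm Stoimenow's proposed bound on the $k$-th coefficient of the Conway polynomial for all but finitely many links.
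\end{abstract}

\maketitle

\section{Introduction}

Let $v_2$ and $v_3$ be the primitive finite type invariants of degree $2$ and $3$, normalized so that both equal $1$ on the positive trefoil and $v_3$ changes sign under the mirror image. \emph{Willerton's fish} is the plot of $(v_2(K),v_3(K))$ over the prime knots $K$ of a fixed crossing number $n$. For $n\leq 14$ Willerton \cite{wi} found an unexpected shape with a nose, a body and a forked tail. For odd $n$ the tips of the tail are the $(2,\pm n)$-torus knots. These pictures led to the following problem.

\begin{problem}[Willerton {\cite[Problem 2]{wi}}, Okuda {\cite[Problem 2.10]{oh}}]
\label{problem:main}
Does the fish pattern persist for higher crossing numbers? Describe the set of points $(v_2(K)/n^2,v_3(K)/n^3)$, where $K$ has a diagram with $n$ crossings.
\end{problem}

The rescaled set is bounded, because an invariant of degree $k$ is $O(n^k)$, as conjectured by Lin--Wang \cite{lw} and proved by Bar-Natan \cite{bn} (see also \cite{sta}). Its bounding box is also known. We have $v_2\leq n^2/8$ by Polyak--Viro \cite{pv}, $v_2\geq -n^2/16$ by Okuda (see \cite[Section 2.4]{oh}), and Ito \cite{it} proved the optimal bounds $v_2\leq (n^2-1)/8$ and $|v_3|\leq (n^3-n)/24$. The shape inside the box has been studied for torus knots \cite{wi} and by means of the Jones polynomial \cite{dll}. To our knowledge, however, even the existence of a limit was not known.

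In this paper we solve Problem \ref{problem:main} in the limit $n\to\infty$. For a knot $K$ with crossing number $c(K)\leq n$ we use the coordinates
\[ (x,y)=\left(\frac{8v_2(K)}{n^2},\frac{48v_3(K)}{n^3}\right). \]
A \emph{weighted chord diagram} $(G,w)$ is a chord diagram $G$ with a real number $w_i$ on each chord $i$, such that $\sum_i|w_i|\leq 1$. Put $A_{ij}=1$ if the chords $i$ and $j$ cross, and $A_{ij}=0$ otherwise (so $A_{ii}=0$). Put $\omega_{ijl}=\max\{A_{ij}+A_{jl}+A_{il}-1,0\}$. Let $\F\subset\R^2$ be the closure of the set of points
\begin{equation}
\label{eqn:xy}
x=\sum_{i,j}A_{ij}w_iw_j,\qquad y=\sum_{i,j,l}\omega_{ijl}w_iw_jw_l .
\end{equation}

\begin{theorem}
\label{theorem:main}
As $n\to\infty$, the set of points $(x,y)$ of the prime knots with crossing number $n$ converges to $\F$ in the Hausdorff metric. The same holds for all knots with $c(K)\leq n$, and for the prime alternating knots with $c(K)=n$. The set $\F$ lies in the strip $-\frac12\leq x\leq 1$, and has the following nose and tail.
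\begin{itemize}
\item[(i)] For $-\frac12\leq x<1-\sqrt2$, $(x,y)\in\F$ if and only if $|y|\leq -\frac32x\sqrt{1+2x}$.
\item[(ii)] For $\frac12<x\leq 1$, $(x,y)\in\F$ if and only if
\[ (1+x)\sqrt{2x-1}\leq |y|\leq 3x-1+(1-x)^{3/2}. \]
\end{itemize}
\end{theorem}

Thus the pattern persists, and the tail forks exactly at $v_2=n^2/16$. The difference between odd and even $n$ noticed in \cite[Problem 3]{wi} disappears at this scale. We should point out that on the middle range $1-\sqrt2\leq x\leq\frac12$ we have the description \eqref{eqn:xy}, but no closed formula for the boundary.

For positive knots the answer is explicit everywhere. For $0<x\leq1$ there are a unique integer $m\geq 1$ and unique $\gamma>\gamma'\geq 0$ with $m\gamma+\gamma'=1$ and $m\gamma^2+\gamma'^2=x$. Put $\psi(x)=2(m\gamma^3+\gamma'^3)$ and $\psi(0)=0$.

\begin{theorem}
\label{theorem:positive}
The set of points $(x,y)$ of the knots having a positive diagram with at most $n$ crossings converges to
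\[ \F_+=\{(x,y) \mid 0\leq x\leq 1,\ \psi(x)\leq y\leq 3x-1+(1-x)^{3/2}\}. \]
\end{theorem}

This is an affine image of the region of edge and triangle densities of graphs, determined by Razborov \cite{ra}. Its lower boundary consists of infinitely many algebraic arcs.

Our starting point is an idea from Ito's work on chirally cosmetic surgery \cite{it}. He estimates finite type invariants by counting subdiagrams of a Gauss diagram, and uses the fact that a long twist region supplies mutually crossing or parallel chords which control the count. We show that, for every finite type invariant and every diagram, the leading term is a count of this kind, and that long twist regions account for all its possible values.

The paper is organized as follows. In Section \ref{section:estimate} we prove the leading term formula (Theorem \ref{theorem:formula}). In Section \ref{section:limit} we deduce that any finite collection of finite type invariants has a limit shape. Section \ref{section:proof} solves the resulting extremal problems for $v_2$ and $v_3$, which proves Theorems \ref{theorem:main} and \ref{theorem:positive}.

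Section \ref{section:higher} treats higher degrees, following Stoimenow's questions in \cite[Problem 1.17]{oh}. We find the optimal asymptotic constants for the derivatives of the Jones polynomial. We also show that the bound on the $k$-th Conway coefficient given by the $(2,n)$-torus link holds once the crossing number $n$ is large compared with $k$.

\section{The leading term of a finite type invariant}
\label{section:estimate}

In this section $v$ is a real-valued finite type invariant of degree at most $k\geq1$ of oriented links with a fixed number of components. It is extended to singular links by $v(L_\times)=v(L_+)-v(L_-)$. Constants in $O(\cdot)$ depend only on $v$, and $n\geq 1$.

On singular links with $k$ double points, $v$ depends only on the chord diagram. This function $W_v$ is the \emph{weight system} of $v$ (see \cite{cdm}). We regard a set $S$ of crossings of a diagram as a chord diagram, and denote the product of their signs by $\e(S)$.

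\begin{theorem}
\label{theorem:formula}
If $D$ is a diagram with at most $n$ crossings, then
\[ v(D)=\frac1{2^k}\sum_{|S|=k}\e(S)W_v(S)+O(n^{k-1/2}). \]
\end{theorem}

Unlike an exact Gauss diagram formula, this sum ignores the directions of the arrows.

\subsection{Averages over a shadow}

A \emph{shadow} $\Gamma$ is a generic immersion of oriented circles in $S^2$ in which some double points are \emph{marked}. The other double points are called crossings. Choosing over-under information at each crossing gives a singular link. Let $E(\Gamma)$ be the average of $v$ over all these choices.

A shadow with $j$ marked points is \emph{standard} if some disk $B$ meets it in exactly $j$ disjoint figures $\times$, centered at the marked points. Outside $B$ we see a tangle, whose \emph{strands} are $2j$ arcs and some closed curves.

Any shadow with at most $n$ crossings and $j\leq k$ can be made standard. Take a small disk $B$ disjoint from it. For each marked point in turn, choose a simple path to $B$ which meets each edge at most once, and drag the marked point along the path into $B$. Passing an edge amounts to replacing a short piece of that edge by an arc which goes around the marked point and has four crossings. There are $O(n)$ such replacements in all.

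This gives a quick proof of the polynomial bound of \cite{bn,sta} in the form we need.

\begin{lemma}
\label{lemma:polynomial}
On a singular link with $j$ double points and at most $n$ crossings, $v=O(n^{k-j})$.
\end{lemma}
\begin{proof}
For $j>k$ the value is zero. We use downward induction on $j$. Make the diagram standard, letting each new arc be an overpass; this is an isotopy. By $O(n)$ crossing changes we can make the strands descending and stack them one above another. The result belongs to a finite list of singular links. By induction each crossing change alters $v$ by $O(n^{k-j-1})$.
\end{proof}

In the next two lemmas, $\Gamma$ and $\Gamma'$ are shadows with at most $n$ crossings and $j<k$ marked points, and $r=k-j$. We assume that $\Gamma'$ is obtained from $\Gamma$ by replacing a subarc $\alpha$ by an arc $\alpha'$ with the same endpoints, and that neither arc has self-crossings or marked points.

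\begin{lemma}
\label{lemma:short}
If each of $\alpha$ and $\alpha'$ contains at most $m$ crossings, then
\[ E(\Gamma)-E(\Gamma')=O(m^2n^{r-2}). \]
\end{lemma}
\begin{proof}
Fix the over-under information at the crossings not on $\alpha$. Then $v$ is a function $f$ on the cube of choices along $\alpha$. Its second differences are, up to sign, values of $v$ on links with $j+2$ double points. So they are bounded by some $M=O(n^{r-2})$.

Let $o$ and $u$ be the antipodal vertices of the cube at which $\alpha$ is an overpass and an underpass. Let $f_0$ be the affine function that agrees with $f$ at $o$ and its neighbors. When we leave $o$ by changing coordinates one at a time, the $i$-th increments of $f$ and $f_0$ differ by at most $(i-1)M$. Hence $|f-f_0|\leq\binom m2M$. The average of $f_0$ is $\frac12(f_0(o)+f_0(u))$, so the average of $f$ is within $m^2M$ of $\frac12(f(o)+f(u))$.

The same applies to $\alpha'$. Rerouting an overpass or an underpass is an isotopy, so the values at $o$ and $u$ are the same for $\alpha$ and $\alpha'$. Now average over the remaining crossings.
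\end{proof}

For long arcs, planarity gives a better estimate.

\begin{lemma}
\label{lemma:long}
Assume that $\alpha\cup\alpha'$ bounds a disk $\Delta$, and that at the two endpoints the rest of $\Gamma$ points out of $\Delta$. Then $E(\Gamma)-E(\Gamma')=O(n^{r-1})$.
\end{lemma}
\begin{proof}
We shrink $\Delta$ by moving $\alpha$ and $\alpha'$. If an edge enters $\Delta$ and runs inside it to a double point, marked or not, push the boundary along this edge and past the double point. This replaces one crossing by three and removes a double point from $\Delta$.

After $O(n)$ steps, the curves entering $\Delta$ form $O(n)$ disjoint simple arcs. Remove those with both ends on $\alpha$ or both ends on $\alpha'$, innermost first; each removal deletes two crossings. The remaining arcs join $\alpha$ to $\alpha'$, and we move $\alpha$ onto $\alpha'$ one crossing at a time.

Altogether we made $O(n)$ replacements of arcs with at most three crossings, through shadows with $O(n)$ crossings. By Lemma \ref{lemma:short} each changes $E$ by $O(n^{r-2})$.
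\end{proof}

\subsection{Removing loops}

\begin{proposition}
\label{prop:average}
If $\Gamma$ has at most $n$ crossings and $j<k$ marked points, then $E(\Gamma)=O(n^{k-j-1/2})$.
\end{proposition}
\begin{proof}
Put $r=k-j$. By Lemma \ref{lemma:short}, making $\Gamma$ standard changes $E$ by $O(n^{r-1})$, and leaves $O(n)$ crossings. So we may assume that $\Gamma$ is standard.

If a strand crosses itself, it contains a simple loop based at some crossing. Let $m$ be the number of other crossings on the loop. Shrink the loop to a small kink, and delete the kink. The deletion does not affect $E$. Both lemmas apply to the shrinking, where $\Delta$ lies on the side of the loop that contains only one corner of the base crossing. Hence $E$ changes by
\[ O\bigl(\min\{m^2,n\}\,n^{r-2}\bigr)=O(m\,n^{r-3/2}), \]
and the number of crossings drops by $m+1$. Repeating this, we make every strand simple at a total cost of $O(n^{r-1/2})$.

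Now shrink each closed strand to a small circle without crossings. Then move each arc in turn to an arc parallel to $\partial B$, so close to $\partial B$ that it has at most $4j$ crossings. The number of strands is bounded, so by Lemma \ref{lemma:long} this costs $O(n^{r-1})$. The final shadow has a bounded number of crossings, so its average is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:formula}]
Let $\Gamma_S$ be the shadow of $D$ with the points of $S$ marked. Regard $v$ as a function of the signs of the crossings, and expand it in the monomials $\e(S)$. The coefficient of $\e(S)$ is the average of $\e(S)v$, which equals $2^{-|S|}E(\Gamma_S)$. Thus
\[ v(D)=\sum_S 2^{-|S|}\e(S)E(\Gamma_S). \]
Here $E(\Gamma_S)=0$ for $|S|>k$, and $E(\Gamma_S)=W_v(S)$ for $|S|=k$. For $j<k$ there are at most $n^j$ terms with $|S|=j$, and each is $O(n^{k-j-1/2})$.
\end{proof}

\begin{remark}
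For $v=v_2$ and $j=0$, $E(\Gamma)$ is a multiple of the defect of the curve $\Gamma$ \cite{lw,po1}. In this case Proposition \ref{prop:average} is due to Chang--Erickson \cite{ce}, from whom we borrow the idea of contracting loops. The examples in \cite{ce} show that the exponent is optimal for $v_2$.
\end{remark}

\section{Twist regions and limit shapes}
\label{section:limit}

For a chord diagram $G$, let $G[i_1,\ldots,i_k]$ be the diagram obtained by replacing each chord by as many parallel copies as it has occurrences in the sequence $i_1,\ldots,i_k$.

\begin{definition}
For a knot invariant $v$ of degree at most $k$ and a weighted chord diagram $(G,w)$, put
\[ t_v(G,w)=\frac1{2^kk!}\sum_{i_1,\ldots,i_k}w_{i_1}\cdots w_{i_k}W_v(G[i_1,\ldots,i_k]). \]
\end{definition}

Since $W_v$ vanishes on diagrams with an isolated chord, by adding such a chord we may always assume that $\sum|w_i|=1$.

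\begin{lemma}
\label{lemma:realize}
Every chord diagram with prescribed signs occurs as a set of crossings of a reduced prime alternating knot diagram. The parity of the number of crossings can also be prescribed.
\end{lemma}
\begin{proof}
Take the star polygon that joins each vertex of a regular $(2p+1)$-gon to the $p$-th next vertex, with $p$ large (cf.\ \cite{ehln}). Any two non-consecutive segments cross exactly once. By assigning pairwise non-consecutive segments to the endpoints of the chords, in cyclic order, we find the given chord diagram among its crossings.

This shadow is reduced and prime. Indeed, consider a subarc which passes some crossing and does not cross the complementary arc. It contains a whole segment, hence meets all but at most two segments. So the complementary arc passes no crossing.

The alternating diagram of the Whitehead link has five crossings. Four of them, two of each sign, are between different components. Deleting a neighborhood of one of these four leaves an alternating tangle $T$ with four crossings. Its two arcs join opposite endpoints and cross each other with both signs, whatever their orientations.

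Substitute the shadow of $T$ for each chosen crossing, and make the whole diagram alternating. On the checkerboard graph a substitution is a $2$-sum of $2$-connected graphs, so the diagram is still reduced and prime. In each copy of $T$ choose a crossing between the two arcs with the required sign. One more substitution, at an unused crossing, changes the parity.
\end{proof}

\begin{theorem}
\label{theorem:limit}
Let $u_1,\ldots,u_d$ be knot invariants of degrees at most $k_1,\ldots,k_d\geq1$. Let $\mathcal K_n$ be a set of knots with $c(K)\leq n$ that contains all prime alternating knots with $c(K)=n$. Then
\[ \{(u_1(K)/n^{k_1},\ldots,u_d(K)/n^{k_d}) \mid K\in\mathcal K_n\} \]
converges in the Hausdorff metric to the closure of the set of all points $(t_{u_1}(G,w),\ldots,t_{u_d}(G,w))$. For the knots having a positive diagram with at most $n$ crossings, the same holds with non-negative weights.
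\end{theorem}
\begin{proof}
Let $D$ have at most $n$ crossings. Give each chord of its chord diagram $G$ the weight $\pm1/n$ according to its sign. Sequences with a repeated chord contribute $O(1/n)$ to $t_v$, so by Theorem \ref{theorem:formula}
\[ v(D)/n^k=t_v(G,w)+O(n^{-1/2}) \]
uniformly in $D$.

Conversely, fix $(G,w)$ with $\sum|w_i|=1$. Realize $G$, with the signs of the $w_i$, by Lemma \ref{lemma:realize} in a diagram whose number of crossings has the parity of $n$. Replace the crossing $i$ by a twist region with oppositely oriented strands (an incoherent twist region in the sense of \cite{it}), consisting of an odd number $n_i$ of crossings of the same sign. For large $n$ we can choose $n_i=|w_i|n+O(1)$ so that the new diagram $D_n$ has exactly $n$ crossings.

The diagram $D_n$ is reduced, prime and alternating. By the theorems of Menasco and of Kauffman, Murasugi and Thistlethwaite (see \cite[Chapters 4 and 5]{li}), it represents a prime knot with crossing number $n$. The $i$-th twist region gives $n_i$ parallel copies of the chord $i$, and the number of other crossings is bounded. So $v(D_n)/n^k\to t_v(G,w)$ by Theorem \ref{theorem:formula} (compare the twist sequences of \cite{de,tr}).

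The proposed limit is compact, so applying this to finite $\delta$-nets proves the convergence. For non-negative weights, make all crossings of $D_n$ positive.
\end{proof}

\section{Proofs of Theorems \ref{theorem:main} and \ref{theorem:positive}}
\label{section:proof}

The weight system of $v_2$ is $1$ on two crossing chords. That of $v_3$ is $2$ on three mutually crossing chords, and $1$ on three chords with exactly two crossing pairs. All other values are zero (see \cite{cdm}). Hence $(8t_{v_2},48t_{v_3})$ is the point \eqref{eqn:xy}, and the convergence statements follow from Theorem \ref{theorem:limit}. It remains to determine the regions.

We assume that $\sum|w_i|=1$, and regard the $|w_i|$ as a probability measure on the chords. Ordered pairs and triples, with repetition allowed, carry the product measure. We call them \emph{free} if no two of their members cross. By a \emph{block} of weight $\gamma$ we mean $N$ nearby, mutually crossing chords of weight $\gamma/N$, in the limit $N\to\infty$. It corresponds to a long coherent twist region.

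\subsection{Positive knots}

We use the following result of extremal graph theory, in its form for weighted graphs with loops allowed (see \cite[Section 16.3]{lo}).

\begin{theorem}[Kruskal--Katona; Razborov \cite{ra}]
\label{theorem:razborov}
Take a graph with a probability measure on its vertices. Let $h$ and $\tau$ be the measures of the adjacent pairs and of the mutually adjacent triples. Then $\tau\leq h^{3/2}$. For a given $h<1$, the minimum of $\tau$ is attained by the complete multipartite graph whose parts have measures $\gamma,\ldots,\gamma,\gamma'$ with $\gamma>\gamma'\geq0$.
\end{theorem}

The upper bound is homogeneous, so it holds for any total measure.

\begin{proof}[Proof of Theorem \ref{theorem:positive}]
Let all weights be non-negative. The free pairs have measure $1-x$. If $\tau$ is the measure of the free triples, then $y=3x-1+\tau$ by the definition of $\omega$. Apply Theorem \ref{theorem:razborov} to the graph of free pairs. The upper bound for $y$ follows at once. The minimizing graph corresponds to disjoint blocks of weights $\gamma,\ldots,\gamma,\gamma'$, for which $y=\psi(x)$. When $x=0$ we have $\tau=1$ and $y=0$.

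To get the intermediate values, fix $0<x<1$ and let $0\leq\lambda\leq1$. Define $\alpha\in[0,1)$ by $(1-\alpha)^2(1-\lambda^2x)=1-x$. Place these blocks side by side, multiply their weights by $(1-\alpha)\lambda$, and put next to them a single chord of weight $(1-\alpha)(1-\lambda)$. Finally add a block of weight $\alpha$ crossing all the other chords. The first coordinate is $x$ for every $\lambda$. The second varies continuously from $\psi(x)$ at $\lambda=1$ to $3x-1+(1-x)^{3/2}$ at $\lambda=0$. Taking the closure gives $\F_+$.
\end{proof}

\subsection{The nose and the fork}

For general weights let $P$ and $Q$ be the sets of positive and negative chords, with measures $a$ and $b=1-a$. Let $p$, $q$ and $\tau$ be the measures of the free elements of $P^2$, $Q^2$ and $P^3$. Let $r$ be the measure of the crossing pairs in $P\times Q$. Write $\Omega_{PPQ}$ for the integral of $\omega$ over $P\times P\times Q$, and so on. Then
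\begin{equation}
\label{eqn:signed}
x=a^2+b^2-p-q-2r,\qquad y=\Omega_{PPP}-3\Omega_{PPQ}+3\Omega_{PQQ}-\Omega_{QQQ}.
\end{equation}
Let $X$ be the measure of the $(i,j,l)\in P\times P\times Q$ such that $(i,j)$ is free and $l$ crosses at least one of $i,j$. From the definition of $\omega$,
\begin{equation}
\label{eqn:omega}
\begin{aligned}
&\Omega_{PPP}=2a^3-3ap+\tau, &\quad& \Omega_{PPQ}=2ar-X,\quad 0\leq X\leq bp,\\
&0\leq\Omega_{PQQ}\leq 2br, && 2b^3-3bq\leq\Omega_{QQQ}\leq 2b^3.
\end{aligned}
\end{equation}
Since $p\leq a^2$, $q\leq b^2$ and $r\leq ab$, we have
\begin{equation}
\label{eqn:range}
-\tfrac12\leq-2ab\leq x\leq a^2+b^2\leq1.
\end{equation}
Changing the signs of all the weights sends $(x,y)$ to $(x,-y)$.

\begin{proof}[Proof of Theorem \ref{theorem:main} (i)]
The number $\omega_{ijl}$ is at most the sum of any two of $A_{ij},A_{jl},A_{il}$. So $\Omega_{PPP}\leq2a(a^2-p)$ and $\Omega_{PQQ}\leq br+a(b^2-q)$. Together with $\Omega_{PPQ}\geq 2ar-bp$ and $\Omega_{QQQ}\geq0$, this gives
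\[ y-3ax\leq a(p-a^2)+3bp+3br\leq 3ab, \]
that is, $y\leq 3a(1+x-a)$.

Let $x<1-\sqrt2$. By \eqref{eqn:range}, $a\geq a_0=\frac12(1-\sqrt{1+2x})$, and our assumption on $x$ gives $a_0\geq\frac12(1+x)$. Therefore
\[ y\leq 3a_0(1+x-a_0)=-\tfrac32x\sqrt{1+2x}. \]
Conversely, two crossing chords of weights $\gamma$ and $-\gamma'$ give the point $(-2\gamma\gamma',3\gamma\gamma'(\gamma'-\gamma))$. Varying $\gamma,\gamma'>0$ subject to $2\gamma\gamma'=-x$ and $\gamma+\gamma'\leq1$, we get the whole interval.
\end{proof}

\begin{lemma}
\label{lemma:fork}
If $x>\frac12$ and $a\geq b$, then $y\geq(1+x)\sqrt{2x-1}$.
\end{lemma}
\begin{proof}
By \eqref{eqn:signed} and \eqref{eqn:omega},
\[ y\geq 2a^3-2b^3-3a(p+2r)\geq 2a^3-2b^3-3a(a^2+b^2-x). \]
Regard the right-hand side as a function $g(a)$, with $b=1-a$. It is concave, since $g''(a)=-12a$. By \eqref{eqn:range}, $a\geq a_1=\frac12(1+\sqrt{2x-1})$. With $b_1=1-a_1$ we have
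\[ g(a_1)=2(a_1^3-b_1^3)=(1+x)\sqrt{2x-1},\qquad g(1)=3x-1=2(a_1^3+b_1^3). \]
Hence $g\geq g(a_1)$ on $[a_1,1]$.
\end{proof}

\subsection{The outer edge of the tail}

Here we must show that negative chords cannot increase $y$ beyond the bound for positive knots. Put $\beta=\sqrt p$, so that $\tau\leq\beta^3$.

\begin{lemma}
\label{lemma:joint}
If $\beta>2b$, then $\tau+3X\leq\beta^3+3\beta r+b\beta^2$.
\end{lemma}
\begin{proof}
Fix $l\in Q$. Let $Y\subset P$ be the set of chords crossing $l$, and let $\rho$ be its measure. Let $\xi$ be the measure of the free pairs in $P^2$ with a member in $Y$, and write $p-\xi=s^2\beta^2$ with $0\leq s\leq 1$.

The free triples in $P^3$ with no entry, exactly one entry, and at least two entries in $Y$ have measures at most $(p-\xi)^{3/2}$, $3\rho(p-\xi)$ and $\frac32\rho\xi$, respectively. Thus $\tau\leq s^3\beta^3+\frac32\rho\beta^2(1+s^2)$, or equivalently
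\[ 2(1-s^3)\beta^3\leq 3\rho\beta^2(1+s^2)+2(\beta^3-\tau). \]
Now $2(1-s^3)-(2-3s^2)(1+s^2)=s^2(1-2s+3s^2)\geq0$. Dividing by $1+s^2$ and using $\tau\leq\beta^3$, we get $(2-3s^2)\beta^3\leq3\rho\beta^2+2(\beta^3-\tau)$. Hence
\[ 3\xi=\beta^2+(2-3s^2)\beta^2\leq\beta^2+3\rho\beta+\frac2\beta(\beta^3-\tau). \]
Integrating over $l\in Q$ gives $3X\leq b\beta^2+3\beta r+\frac{2b}\beta(\beta^3-\tau)$, and $2b/\beta<1$.
\end{proof}

\begin{lemma}
\label{lemma:outer}
If $x>\frac12$ and $a\geq b$, then $y\leq 3x-1+(1-x)^{3/2}$.
\end{lemma}
\begin{proof}
Put $h=1-x=2ab+p+q+2r$. Since $y\leq2$, we may assume that $h>0$. By \eqref{eqn:signed} and \eqref{eqn:omega},
\[ y\leq 2a^3-2b^3-3ap+3bq-6(a-b)r+\tau+3X. \]
Using $a+b=1$ and eliminating $r$, we find that $3x-1+h^{3/2}-y\geq R$, where
\[ R=h^{3/2}-6bh+12ab^2+4b^3+3bp-3aq-(\tau+3X). \]
We show that $R\geq0$. As $R$ is homogeneous of degree three in the measure, we rescale the measure so that $h=1$. Before rescaling $h<\frac12$, so now $a+b>\sqrt2$. We will use
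\[ a\geq1.4-b,\qquad b\leq 1/\sqrt2,\qquad \beta\leq\min\{1,a\},\qquad q\leq b^2. \]

\textbf{Case 1: $\beta\leq2b$.}

We have $\tau+3X\leq\beta^3+3bp$, and
\[ \beta^3+3aq=\beta(p+q)+(3a-\beta)q\leq\beta(1-2ab)+(3a-\beta)b^2. \]
Therefore $R\geq1-6b+9ab^2+4b^3-\beta(1-2ab-b^2)$. This bound is linear in $\beta$, so it suffices to check it at $\beta=0$ and $\beta=2b$. As $a\geq 1.4-b$, the two values are at least
\begin{align*}
1-6b+12.6b^2-5b^3&=(1-3b)^2+b^2(3.6-5b)\geq0,\\
1-8b+18.2b^2-7b^3&\geq\left(1-\tfrac12b\right)\left(1-\tfrac{15}4b\right)^2\geq0.
\end{align*}

\textbf{Case 2: $\beta>2b$.}

By Lemma \ref{lemma:joint} and $2r=1-2ab-\beta^2-q$,
\begin{align*}
R&\geq(1-\beta)^2\left(1+\tfrac\beta2\right)-6b+2b\beta^2+3ab\beta+12ab^2+4b^3-\left(3a-\tfrac32\beta\right)q\\
&\geq(1-\beta)^2\left(1+\tfrac\beta2\right)-b(6-4.2\beta-2\beta^2)+b^2(12.6-5b-1.5\beta)\\
&\geq(1-\beta)^2\left(1+\tfrac\beta2\right)-7b(1-\beta)+b^2(12.6-4\beta).
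\end{align*}
The second line uses $q\leq b^2$ and then $a\geq1.4-b$. The third uses $2\beta^2-2.8\beta+1>0$ and $b<\beta/2$. The last expression is a non-negative quadratic form in $1-\beta$ and $b$, because
\[ 4\left(1+\tfrac\beta2\right)(12.6-4\beta)=50.4+9.2\beta-8\beta^2>49\qquad(0\leq\beta\leq1). \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main} (ii)]
By symmetry we may assume that $a\geq b$. The inequalities then follow from Lemmas \ref{lemma:fork} and \ref{lemma:outer}.

Conversely, take two disjoint blocks of weights $\gamma$ and $-\gamma'$ with $\gamma^2+\gamma'^2=x$. As $\gamma'$ decreases from $b_1$ to $0$, $y=2(\gamma^3-\gamma'^3)$ varies continuously from $(1+x)\sqrt{2x-1}$ to $2x^{3/2}$. The final point lies in $\F_+$, so the rest of the interval is covered by Theorem \ref{theorem:positive}.
\end{proof}

\section{Invariants of higher degree}
\label{section:higher}

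By Theorem \ref{theorem:limit}, the optimal asymptotic constant in the Lin--Wang bound exists for every knot invariant $v$ of degree at most $k$, and depends only on its weight system:
\begin{equation}
\label{eqn:constant}
\lim_{n\to\infty}\ \max_{c(K)=n}\frac{|v(K)|}{n^k}=\sup_{(G,w)}|t_v(G,w)|\leq\frac{\max|W_v|}{2^kk!}.
\end{equation}
A single block shows that equality holds if $|W_v|$ is largest on $k$ mutually crossing chords.

\subsection{The Jones polynomial}

\begin{corollary}
\label{cor:jones}
For $k\geq2$, the maximum of $|V^{(k)}_K(1)|$ over the knots with crossing number $n$ is $\left(\frac{3^k-3}{2^{k+1}}+o(1)\right)n^k$.
\end{corollary}
\begin{proof}
In Kauffman's state sum for $V_K(t)$, a crossing of sign $\e$ is replaced by $-t^{\e/2}[0]-t^{\e}[\infty]$, where $[0]$ is the oriented smoothing and $[\infty]$ is the other one. At $t=1$ every crossing becomes $[\times]=-[0]-[\infty]$, and a diagram with $\ell$ components has the value $(-2)^{\ell-1}$. A double point becomes $(t-1)([\times]-[\infty])+O((t-1)^2)$. So the weight system of $V_K^{(k)}(1)/k!$ is
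\[ W(S)=\sum_{U\subset S}(-1)^{|U|}(-2)^{\ell(U)-1}, \]
where $\ell(U)$ is the number of components after applying $[\infty]$ at $U$.

The first smoothing leaves one component, and each later one adds at most one. So $\ell(U)\leq|U|$ for $U\neq\emptyset$. If all chords cross, then equality holds and $W(S)=(3-3^k)/2$. Otherwise, smoothing two non-crossing chords leaves one component, so $\ell(S)\leq k-1$. In that case $W(S)=0$ for $k=2$, and $|W(S)|\leq(3^k+1)/2-2^{k-2}\leq(3^k-3)/2$ for $k\geq3$. Now apply \eqref{eqn:constant}.
\end{proof}

\subsection{The Conway polynomial}

Let $a_k(L)$ be the coefficient of $z^k$ in the Conway polynomial of a link $L$. For $1\leq k\leq n$ put
\[ M_k=\frac{n^k}{2^kk!},\qquad g_k(u)=\frac{(u+1)\cdots(u+k)}{k!},\qquad \nu=\frac{n-k-1}2,\qquad T_k=g_k(\nu). \]
Then $T_k\leq M_k$ by the AM--GM inequality. When $n-k$ is odd, $T_k$ is the value of $a_k$ on the $(2,n)$-torus link.

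Stoimenow asked whether $|a_k(L)|\leq M_k$ for $n=c(L)$, and whether these torus links are extremal \cite[Problem 1.17]{oh}. The inequality is known for $k=1$, and for knots with $k=2$ \cite{pv}. For knots and even $k$, the bound in \cite{it} is asymptotic to $(2^{k-1}-1)M_k$.

\begin{theorem}
\label{theorem:conway}
Let $L$ have a diagram $D$ with $n$ crossings, and let $1\leq k\leq n$.
\begin{itemize}
\item[(i)] $|a_k(L)|\leq2M_k$.
\item[(ii)] If $D$ is positive, then $0\leq a_k(L)\leq T_k$.
\item[(iii)] For each $k$ there is $n_k$ such that $|a_k(L)|\leq T_k$ whenever $n=c(L)\geq n_k$.
\end{itemize}
\end{theorem}

We recall the state sum of \cite{ja,ckr}, with over and under interchanged. Fix a base point on $D$, and let $D_S$ be the oriented smoothing of $D$ at $S$. If $D_S$ is a single curve, walk along it from the base point, and call a crossing of $D$ \emph{low} if we first arrive at it along the under-strand. A \emph{state} is a $k$-element set $S$ such that $D_S$ is a single curve and every member of $S$ is low. Then
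\begin{equation}
\label{eqn:state}
a_k(L)=\sum_{S\text{ a state}}\e(S).
\end{equation}
Indeed, apply the skein relation to switch or smooth each crossing that is first met from below. On returning to the base point we have traced a split unknot, so only the single curves contribute.

Put $d=n-k$, and let $B(S)$ be the number of low crossings outside $S$. The next count uses both directions of the walk, in the manner of McMullen's proof of the upper bound theorem \cite{mc}.

\begin{lemma}
\label{lemma:code}
For an integer $p\geq-1$, at most $g_k(p)$ states have $B(S)\leq p$, and at most $g_k(p)$ states have $B(S)\geq d-p$.
\end{lemma}
\begin{proof}
On first arriving at a low crossing, write $1$ if it belongs to $S$ and $0$ otherwise. If $B(S)\leq p$, append zeros to get a word with $k$ ones and $p$ zeros, the \emph{code} of $S$. The code determines the walk and hence $S$. There are $g_k(p)$ such words.

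Now walk backwards. At a crossing in $S$ the second forward passage leaves along the under-strand, so the crossing is low for the backward walk too. A crossing outside $S$ is low for exactly one of the two walks. So the same argument applies with $d-B(S)$ in place of $B(S)$.
\end{proof}

\begin{lemma}
\label{lemma:whitney}
If $D$ is positive and has a state, then $B(S)$ takes the same value $p$ on all states. Moving the base point past a crossing changes $p$ by $\pm1$.
\end{lemma}
\begin{proof}
By \eqref{eqn:state} there are states for every base point. Draw $D$ in the plane. For a based curve, give each double point the sign of the frame formed by its first and second tangent vectors. Whitney's formula \cite{wh,po2} says that the sum of these signs is $2\iota-\operatorname{rot}$. Here $\operatorname{rot}$ is the rotation number, and $\iota$ is the mean of the winding numbers on the two sides of the base point.

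As $D$ is positive, the sign of a crossing of $D_S$ is $-1$ exactly when it is low. Hence $d-2B(S)=2\iota-\operatorname{rot}$. Oriented smoothing changes neither $\iota$ nor $\operatorname{rot}$, and passing a crossing changes $\iota$ by $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:conway}]
(i) By Lemma \ref{lemma:code} there are at most $g_k(\lceil\nu\rceil)+g_k(\lfloor\nu\rfloor)$ states. For odd $d$ this is $2T_k$. For even $d$ it is $\frac n{k!}\prod_{i=1}^{k-1}(\frac d2+i)$, which is at most $2M_k$ by the AM--GM inequality.

(ii) We may assume that there is a state. By Lemma \ref{lemma:whitney} we can choose the base point so that $p\neq d/2$. Then $\min\{p,d-p\}\leq\nu$, and Lemma \ref{lemma:code} applies.

(iii) For $k=1$ this is the bound $n/2$ on the linking number. Let $k\geq2$, and suppose that there are counterexamples with minimal diagrams $D$ and $n\to\infty$. By \eqref{eqn:state} they have at most $k+1$ components. Let $N$ be the set of negative crossings, and put $s=|N|$. By taking mirror images and using (ii), we may assume that $1\leq s\leq n/2$.

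The weight system of $a_k$ takes only the values $0$ and $1$. The number of $k$-element sets with a given sign $\e(S)$ is at most $(n^k+(n-2s)^k)/(2\,k!)$, by the binomial theorem. So Theorem \ref{theorem:formula} gives
\[ T_k<|a_k(L)|\leq\tfrac12\left(1+(1-2s/n)^k\right)M_k+O(n^{k-1/2}). \]
Since $T_k/M_k\to1$, it follows that $s=o(n)$.

As in \cite{sto,it}, we compare $D$ with the positive diagram $D^+$ having the same shadow. By the skein relation and (ii),
\begin{equation}
\label{eqn:expand}
\begin{aligned}
a_k(L)&=\sum_{U\subset N}(-1)^{|U|}a_{k-|U|}(D^+_U)\\
&=a_k(D^+)-\sum_{c\in N}a_{k-1}(D^+_{\{c\}})+O(s^2n^{k-2}).
\end{aligned}
\end{equation}
In particular $a_k(L)\geq-O(sn^{k-1})>-T_k$ for large $n$. If a state $S$ of $D^+$ contains $c$, then $S\setminus\{c\}$ is a state of $D^+_{\{c\}}$ of size $k-1$. So for any base point, \eqref{eqn:expand} gives
\[ a_k(L)\leq Z+o(sn^{k-1}), \]
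where $Z$ is the number of states of $D^+$ disjoint from $N$. We are also free to reverse the orientation of all components. The following claim therefore gives a contradiction.

\begin{claim}
There is $\kappa>0$ depending only on $k$ such that, for large $n$ and a suitable base point and direction, $Z\leq T_k-\kappa sM_{k-1}$.
\end{claim}

Put $\ell=\lfloor\eta n\rfloor$. Here $\eta>0$ is a constant so small that, for large $n$, both $g_{k-1}(u)$ and $g_k'(u)$ lie between $0.9M_{k-1}$ and $1.1M_{k-1}$ whenever $|u-\nu|\leq2\ell$. We may assume that $s\leq\ell$.

Cut the components of $D^+$ into at most $C$ arcs, each passing through crossings at most $\ell$ times, where $C$ depends only on $k$. One arc contains the under-passages of at least $s/C$ members of $N$. In one of its two directions, at least half of these are first met from below. Start the walk at the beginning of this arc, in that direction. Then $m\geq s/(2C)$ members of $N$ are among the first $\ell$ low crossings of the unsmoothed walk.

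We may assume that $D^+$ has a state. Let $p$ be as in Lemma \ref{lemma:whitney}, and put $\theta=p-\nu\in\frac12\Z$. If $m=1$, we move the base point either directly before the under-passage in question, or one passage earlier, so that $\theta\neq1$. The crossing remains low, because a minimal diagram has no kinks.

If $\theta\leq-m/6$ or $\theta\geq\max\{\frac32,\frac m2\}$, then one of $p=\nu+\theta$ and $d-p=\nu+1-\theta$ is at most $\nu-m/6$. By Lemma \ref{lemma:code},
\[ Z\leq g_k(\nu-m/6)\leq T_k-0.15\,mM_{k-1}. \]
Otherwise $-m/6<\theta\leq m/2$. Each of the $m$ crossings has a position $i\leq\ell$ among the low crossings of the unsmoothed walk. None of the $g_{k-1}(p-i+1)$ words whose first $1$ is in position $i$ is the code of a state disjoint from $N$. Hence
\[ Z\leq g_k(p)-m\,g_{k-1}(p-\ell)\leq T_k+0.55\,mM_{k-1}-0.9\,mM_{k-1}. \]
This proves the claim with $\kappa=0.15/(2C)$, and completes the proof of (iii).
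\end{proof}

\subsection{Discussion}

Our proofs identify the knots which draw the outline of the fish. The nose is traced by the double twist knots. The fork is traced by connected sums of two $2$-strand torus knots of opposite signs; Lemma \ref{lemma:realize} explains why prime knots come arbitrarily close to it. The outer edge of the tail is traced by positive knots with one coherent and one incoherent twist region.

Two questions remain open. The first is to find a closed formula for the boundary of $\F$ on $1-\sqrt2\leq x\leq\frac12$. By \eqref{eqn:xy} this is now a purely combinatorial question, a signed analogue of Theorem \ref{theorem:razborov}. The second is whether Theorem \ref{theorem:conway} (iii) holds without the assumption $n\geq n_k$. For each $k$ there are at most finitely many exceptions, and by (i) none of them exceeds Stoimenow's bound by more than a factor of two.

\end{document}
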